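\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\size}{size}

\theoremstyle{plain}
\newtheorem{mainprop}{Proposition}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{A short proof of the twisted loop space bound\\ for Lagrangian intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rezchikov bounded the number of intersections of an oriented closed exact Lagrangian with a transverse Hamiltonian image of itself, with no spin hypothesis, in terms of the diagonal bimodule of twisted chains on its loop space. We give a short proof. A single construction on flow categories supplies the Floer complex, its invariance and its computation. Floer and Morse signs are never compared: any coherent choice of signs yields the diagonal up to an automorphism of the algebra, and such automorphisms do not affect the bound. The same argument gives Rezchikov's Betti number bound for Lagrangians that need not be orientable.
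\end{abstract}

\section*{Introduction}

Floer's lower bound for Lagrangian intersections is stated in terms of homology modulo $2$ \cite{Floer88}. Other coefficients require orientations of moduli spaces, which are usually secured by assuming that the Lagrangian is relatively spin \cite{FOOO}. Starting from a question of Witten, Rezchikov \cite{R} showed that one can drop this assumption and record the missing orientations in the coefficients. His coefficient ring is the $dg$-algebra $A$ of chains on the based loop space of the Lagrangian $L$, twisted by the local system of Pin structures along loops. Let $s(L)$ be the least number of free bimodules from which the diagonal bimodule of $A$ can be assembled by extensions, up to quasi-isomorphism (Definition \ref{def:size}). Our purpose is to give a short proof of his main result.

\begin{mainprop}[{\cite[Proposition 3]{R}}]\label{prop:main}
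Let $L$ be an oriented closed exact Lagrangian in a Liouville domain. If $L'$ is Hamiltonian isotopic to $L$ and transverse to it, then $\#(L\cap L')\geq s(L)$.
\end{mainprop}

The proof in \cite{R} constructs a Floer differential, continuation maps, homotopies, a Morse complex, and a map from that complex to the diagonal. Each has its own formula and its own signs, and the Floer and Morse signs must then be matched. Two observations remove most of this work.

First, if each moduli space is twisted by \emph{its own} orientation sheaf, then one formula attaches a complex to any flow category with a module of coefficients. Every map and homotopy that we need is an off-diagonal block of the differential of such a complex. Hence $d^2=0$ is the only chain-level identity to verify.

Second, \emph{it does not matter which signs Floer theory assigns to gradient lines}. Any coherent signs determine a rank one local system on $L$, and the resulting complex is the diagonal twisted by the holonomy of that local system. This twist comes from an automorphism of $A$, so it does not change $s(L)$. We therefore need neither Morse-theoretic orientations nor a comparison of signs.

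The other bound of \cite{R}, obtained there by a separate construction, follows from the same argument with different coefficients. When the twist is trivial on every component of the loop space, the ring $H_0(A)$ below is the twisted group ring $\Z[\pi_1(L)]^{tw}$ of \cite{R}.

\begin{mainprop}[{\cite[Proposition 1]{R}}]\label{prop:aug}
Let $L$ be a closed connected exact Lagrangian in a Liouville domain, orientable or not, and let $\epsilon:H_0(A)\to k$ be a unital ring homomorphism to a field. Then $\#(L\cap L')\geq\dim_k H_*(L;k)$ for every $L'$ that is Hamiltonian isotopic to $L$ and transverse to it.
\end{mainprop}

In \cite{R} this bound is written with a local system $k_\epsilon$, which is in fact constant (Section \ref{sec:field}). That paper also shows that its comparison maps are canonical up to homotopy. Neither bound uses this, and we do not reprove it.

Much of what we use is due to others. The twisted coefficients are Rezchikov's, and flow categories come from Cohen--Jones--Segal \cite{CJS}. Compatible fundamental chains, and their computation by means of compactified unstable manifolds, are due to Barraud--Cornea \cite{BC}; integral versions appear in \cite{R} and in the work of Barraud--Damian--Humili\`ere--Oancea \cite{BDHO1,BDHO2}. Coupling Floer's equation to a flow on a parameter space is a known way to organize invariance \cite{Hutchings,Pardon,R2}, and \cite{BDHO1} uses a square in this way in Morse theory. Local systems that correct signs are familiar in Morse--Bott theory \cite{CFHW,RZ}. Our contribution is the second observation above, and the reduction of the whole proof to one construction. Fredrich \cite{Fredrich} has recently obtained intersection bounds from generating functions, but under a polarization hypothesis that forces $w_2(L)$ to extend to the ambient manifold.

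Section \ref{sec:paths} defines $A$, and Section \ref{sec:flow} contains the construction on flow categories. Section \ref{sec:floer} applies it to prove invariance. Section \ref{sec:morse} applies it to compute the complex, and proves Proposition \ref{prop:main}. Section \ref{sec:aug} proves Proposition \ref{prop:aug}. The Appendix states the standard facts about moduli spaces and determinant lines that we quote; the proof in \cite{R} rests on the same analysis.

\section{Twisted spaces of paths}\label{sec:paths}

\subsection{Twisted spaces}

A \emph{twisted space} is a space with a local system of infinite cyclic groups. A map of twisted spaces is a continuous map together with an isomorphism from the local system of the source to the pullback of that of the target. Products carry the exterior tensor product. We write $C(F)$ for the singular chains of $F$ with coefficients in its local system. As in \cite{R}, complexes are graded modulo $2$. For a chain $c$ put $\bar c=(-1)^{\deg c}c$.

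The Eilenberg--Zilber map $C(F)\otimes C(F')\to C(F\times F')$ is a natural, associative and symmetric quasi-isomorphism. Associative products and actions of twisted spaces therefore induce associative products and actions on chains. We write these by juxtaposition, so that $\partial(cc')=(\partial c)c'+\bar c\,\partial c'$.

\subsection{The twisted algebra of loops}\label{sec:algebra}

Let $L$ be a closed connected manifold. We make a \emph{choice}:
\begin{equation}\label{eq:choice}
\text{Fix a point $b\in L$ and a Pin structure on each $T_pL$, with no continuity in $p$.}
\end{equation}
Here Pin means $\mathrm{Pin}^+$; on an oriented bundle this is the same as a spin structure.

Let $\P_{pq}$ be the space of Moore paths from $p$ to $q$. For $\gamma\in\P_{pq}$ there are two isomorphism classes of Pin structures on $\gamma^*TL$ identified at the ends with the chosen ones. (For this purpose a path of length zero is treated as a constant path on $[0,1]$.) Let $\p_\gamma$ be the infinite cyclic group with these two generators. This makes $\P_{pq}$ a twisted space. Concatenation and reversal are maps of twisted spaces, and on generators we write them as $\sigma\sigma'$ and $\sigma^{-1}$. Set
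\[
\Omega=\P_{bb},\qquad A=C(\Omega).
\]

The generator $\kappa_\gamma=\sigma\sigma^{-1}$ of $\p_{\gamma\gamma^{-1}}$ depends neither on the generator $\sigma\in\p_\gamma$ nor on the Pin structure at the far end of $\gamma$. It varies continuously with $\gamma$, even when the far end moves. It becomes the unit when $\gamma$ is shrunk to its initial point.

\subsection{Bimodules and their size}

We regard $A$-bimodules as left modules over $A\otimes A^{op}$. Put $G=\Omega\times\Omega^{op}$. By the Eilenberg--Zilber map, the chains of a twisted $G$-space form a bimodule.

\begin{definition}\label{def:size}
An \emph{iterated extension of size $n$} is a $dg$-bimodule with a finite filtration by sub-bimodules whose successive quotients are quasi-isomorphic to finite sums of shifts of $A\otimes A$, with $n$ summands in all. For a bimodule $B$, let $\size(B)$ be the least size of an iterated extension quasi-isomorphic to $B$. Put $s(L)=\size(A)$.
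\end{definition}

Size is unchanged by shifts. Let $F_{pq}=\P_{bp}\times\P_{qb}$, with the $G$-action $(g,g')\cdot(\alpha,\beta)=(g\alpha,\beta g')$.

\begin{lemma}\label{lem:free}
The bimodule $C(F_{pq})$ is quasi-isomorphic to $A\otimes A$.
\end{lemma}
\begin{proof}
Choose a point of $F_{pq}$ and a generator over it. The orbit map $G\to F_{pq}$ is an equivariant map of twisted spaces and a homotopy equivalence.
\end{proof}

Let $\chi:\pi_1(L)\to\{\pm1\}$ be a character. Multiplying the chains on each component of $\Omega$ by the value of $\chi$ gives an involutive automorphism $\hat\chi$ of $A$. Let $A_\chi$ be the diagonal bimodule with its left action twisted by $\hat\chi$.

\begin{lemma}\label{lem:sign}
$\size(A_\chi)=s(L)$.
\end{lemma}
\begin{proof}
Restriction of scalars along $\hat\chi\otimes1$ preserves filtrations, quasi-isomorphisms and free bimodules. It exchanges $A$ and $A_\chi$.
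\end{proof}

\section{The complex of a flow category}\label{sec:flow}

\subsection{Composing orientations}

\begin{definition}\label{def:flow}
A \emph{flow category} consists of finitely many objects $x$, each with a height $h(x)\in\R$ and a parity $|x|\in\Z/2$, of compact topological manifolds with corners $\M_{xy}$, and of associative composition maps $\M_{xz}\times\M_{zy}\to\M_{xy}$. We require that:
\begin{itemize}
\item $\M_{xy}$ is empty unless $h(x)>h(y)$, and its components have dimension $|x|-|y|-1$ modulo $2$;
\item composition identifies the open stratum of codimension $j$ in $\M_{xy}$ with the disjoint union of the products of interiors $\M^\circ_{xz_1}\times\dots\times\M^\circ_{z_jy}$.
\end{itemize}
\end{definition}

The images of the composition maps are the \emph{faces} of $\M_{xy}$. They cover its boundary, and two faces meet along a triple product.

Twist each $\M_{xy}$ by its orientation sheaf. Let $o,o'$ be local orientations of the two factors of a face, let $d$ be the dimension of the first factor, and let $\nu$ be the outward normal direction. The rule
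\begin{equation}\label{eq:rule}
o\cdot o'=(-1)^{d}\,\nu\wedge o\wedge o'
\end{equation}
makes composition a map of twisted spaces.

\begin{lemma}\label{lem:assoc}
The rule \eqref{eq:rule} is associative.
\end{lemma}
\begin{proof}
It suffices to check this at a point that is broken exactly twice. Let the factors have dimensions $d_1,d_2,d_3$, and let $\nu_1,\nu_2$ be the outward normals for the two breaks. Then
\begin{align*}
(o_1\cdot o_2)\cdot o_3&=(-1)^{d_1+(d_1+d_2+1)}\,\nu_2\wedge\nu_1\wedge o_1\wedge o_2\wedge o_3,\\
o_1\cdot(o_2\cdot o_3)&=(-1)^{d_1+d_2}\,\nu_1\wedge o_1\wedge\nu_2\wedge o_2\wedge o_3.
\end{align*}
Both equal $(-1)^{d_2}\nu_1\wedge\nu_2\wedge o_1\wedge o_2\wedge o_3$.
\end{proof}

\subsection{Fundamental chains}

With these coefficients $\M_{xy}$ has a fundamental class relative to its boundary, whether or not it is orientable. Call a set $I$ of objects \emph{convex} if morphisms between members of $I$ factor only through members of $I$.

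\begin{lemma}\label{lem:chains}
There are chains $m_{xy}\in C(\M_{xy})$ representing the fundamental classes and satisfying
\[
\partial m_{xy}=\sum_z\bar m_{xz}\,m_{zy},\qquad\text{or in matrix notation}\qquad\partial m=\bar m\,m .
\]
Any such choice on a convex set of objects extends to the whole category.
\end{lemma}
\begin{proof}
Use induction on $h(x)-h(y)$, keeping the chains already prescribed. The chain $c=\sum_z\bar m_{xz}m_{zy}$ lies in $\partial\M_{xy}$. It is a cycle, since by induction and Lemma \ref{lem:assoc} its boundary is the $(x,y)$ entry of $-m\bar m m+m\bar m m$.

At an interior point of a face only one term of $c$ contributes. By \eqref{eq:rule}, that term has the same local class as the boundary of the fundamental class of $\M_{xy}$. Every component of the closed manifold $\partial\M_{xy}$ contains such a point. So if $m'$ is any fundamental chain, then $\partial m'-c=\partial c'$ for some chain $c'$ in $\partial\M_{xy}$. Take $m_{xy}=m'-c'$.
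\end{proof}

\subsection{The complex}

A \emph{module} over a flow category consists of twisted $G$-spaces $F_x$ and associative, $G$-equivariant maps of twisted spaces $F_x\times\M_{xy}\to F_y$. Given a module and chains as in Lemma \ref{lem:chains}, define
\begin{equation}\label{eq:complex}
X=\bigoplus_x C(F_x)\,e_x,\qquad \deg e_x=|x|,\qquad d(c\,e_x)=(\partial c)\,e_x-\sum_y(\bar c\,m_{xy})\,e_y .
\end{equation}

\begin{lemma}\label{lem:complex}
$X$ is a $dg$-bimodule, filtered by height, whose graded pieces are sums of shifts of the $C(F_x)$.
\end{lemma}
\begin{proof}
In matrix notation $dc=\partial c-\bar c\,m$, so $d^2c=c\,(\bar m m-\partial m)=0$. For $g\in A\otimes A^{op}$ we have $d(gc)=(\partial g)c+\bar g\,dc$. The terms involving $m$ strictly lower the height.
\end{proof}

Suppose that the objects split into two sets $I$ and $J$, with no morphisms from $J$ to $I$. Write $d_{IJ}:X_I\to X_J$ for the off-diagonal block of $d$. Since $d^2=0$, the map
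\begin{equation}\label{eq:cone}
\phi(z)=(-1)^{\deg z}d_{IJ}z
\end{equation}
is a map of $dg$-bimodules from $X_I$ to a shift of $X_J$. It is a quasi-isomorphism exactly when $X$ is acyclic.

\section{The Floer complex of a family}\label{sec:floer}

\subsection{Setup}

Let $L$ be a closed connected exact Lagrangian in a Liouville domain $M$. Until Section \ref{sec:unoriented} we make an \emph{assumption}:
\begin{equation}
\text{$L$ is oriented.}
\end{equation}
Each nondegenerate Hamiltonian chord $x$ from $L$ to $L$ then has a parity $|x|$. Our conventions for Floer data and for the action $\A_H$ are in Appendix \ref{app:floer}.

Let $Q=[0,1]^r$ with $r\in\{0,1,2\}$. A \emph{family} over $Q$ is a smooth family $(H_\lambda,J_\lambda)_{\lambda\in Q}$ of Floer data that is independent of $\lambda_i$ when $\lambda_i$ is near $0$ or $1$, and has nondegenerate chords at the vertices. Consider pairs $\lambda:\R\to Q$ and $u:\R\times[0,1]\to M$, of finite energy and with $u(\R\times\{0,1\})\subset L$, that solve
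\begin{equation}\label{eq:floer}
\dot\lambda_i=-\lambda_i(1-\lambda_i),\qquad \partial_su+J_{\lambda(s),t}\bigl(\partial_tu-X_{H_{\lambda(s),t}}\bigr)=0 .
\end{equation}
Fix $K>\max_i\sup|\partial H/\partial\lambda_i|$ and put $h(\lambda,y)=\A_{H_\lambda}(y)+K\sum_i\lambda_i$ for a path $y$ from $L$ to $L$. Along a solution,
\[
\frac{dh}{ds}=-\|\partial_su\|^2+\sum_i\Bigl(K+\int_0^1\frac{\partial H}{\partial\lambda_i}\,dt\Bigr)\dot\lambda_i ,
\]
so $h$ strictly decreases unless the solution is constant.

A regular family defines a flow category (Proposition \ref{fact:moduli}). Its objects are the pairs $(v,x)$ of a vertex $v$ and a chord $x$ of $H_v$, with height $h(v,x)$ and parity $|x|+\sum v_i$. Its morphisms are the broken nonconstant solutions of \eqref{eq:floer} modulo translation. The objects over a face of $Q$ form a convex set.

A morphism has two boundary paths $\partial_0u$ and $\partial_1u$ in $L$, which we parametrize by the drop in $h$. Composition concatenates them.

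\subsection{The module}

\begin{lemma}\label{lem:orient}
The orientation sheaves of the morphism spaces are isomorphic to $\p_{\partial_0u}\otimes\p_{\partial_1u}$, compatibly with composition. On each vertex of a square, and on each edge other than $11\to01$, the isomorphisms depend only on the data over that vertex or edge.
\end{lemma}
\begin{proof}
Let $\tau$ be the direction in which a solution is translated to the right. Identify an orientation $o$ of a morphism space with the orientation $\tau\wedge o$ of the space of parametrized solutions. When two solutions are glued, $\tau=\tau_1+\tau_2$, and $\tau_2$ points outward. Hence
\[
(\tau_1\wedge o)\wedge(\tau_2\wedge o')=(-1)^d\,\tau\wedge\nu\wedge o\wedge o'=\tau\wedge(o\cdot o').
\]
Thus \eqref{eq:rule} is the gluing of determinant lines. For $r=0$ the lemma is now Proposition \ref{fact:det}.

In general, let $S$ be the set of coordinates that change along $\lambda$. Then $\lambda$ is determined by the times $(s_i)\in\R^S$ at which they cross $1/2$. The determinant line of \eqref{eq:floer} is $\det\R^S\otimes\det D_u$, where $D_u$ is the linearization in $u$. Orient $\R^S$ by $\partial_{s_i}$ on an edge, except that we use $-\partial_{s_1}$ on the edge $11\to01$. On the square use $\partial_{s_2}\wedge\partial_{s_1}$. These orientations are compatible with composition.

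Apply Proposition \ref{fact:det} to $\det D_u$, and multiply the resulting isomorphism by $(-1)^{|x|\,\#S}$, where $x$ is the initial chord. Gluing a solution from $x$ to $z$ to one with index set $S'$ moves $\det\R^{S'}$ past $\det D_u$. This produces the Koszul sign $(-1)^{(|x|-|z|)\#S'}$, which the inserted signs cancel.
\end{proof}

By Lemma \ref{lem:orient}, the formulas
\[
F_{(v,x)}=F_{x(0)x(1)},\qquad(\alpha,\beta)\cdot u=\bigl(\alpha\,\partial_0u,\ (\partial_1u)^{-1}\beta\bigr)
\]
define a module. We thus have the complex \eqref{eq:complex} of any regular family. For a single regular Floer datum $\mathcal D$, denote it by $X(\mathcal D)$. By Lemmas \ref{lem:free} and \ref{lem:complex},
\begin{equation}\label{eq:count}
\text{$X(\mathcal D)$ is an iterated extension whose size is the number of chords of $\mathcal D$.}
\end{equation}

\subsection{Invariance}

\begin{proposition}\label{prop:invariance}
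Let $\mathcal D$ and $\mathcal D'$ be regular Floer data. For suitable fundamental chains, $X(\mathcal D)$ is quasi-isomorphic to a shift of $X(\mathcal D')$.
\end{proposition}
\begin{proof}
By \eqref{eq:cone}, a regular family over an edge $e$ gives a bimodule map $\phi_e$ between the complexes of its ends.

If the family is constant, it is regular, and $\phi_e$ is a quasi-isomorphism. To see the latter, filter the complex of $e$ by the action of the chord. The only solutions that preserve this action have $u$ constant, and they form a single point of $\M_{(1,x)(0,x)}$ for each chord $x$. This point acts on $F_{x(0)x(1)}$ by appending constant paths, which is a homotopy equivalence. So the graded pieces are acyclic.

Next take a regular family over a square. The block of $d^2=0$ from the vertex $11$ to the vertex $00$ shows that the composites along $11\to10\to00$ and $11\to01\to00$ agree on homology up to sign.

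Now choose a regular edge $e$ from $\mathcal D$ to $\mathcal D'$, and extend it to two regular squares:
\[
\begin{tikzcd}
\mathcal D'\arrow[r]\arrow[d,equal]&\mathcal D\arrow[d,"e"]\\
\mathcal D'\arrow[r,equal]&\mathcal D'
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\mathcal D\arrow[r,"e"]\arrow[d,equal]&\mathcal D'\arrow[d]\\
\mathcal D\arrow[r,equal]&\mathcal D.
\end{tikzcd}
\]
The top row is $11\to10$, the bottom row is $01\to00$, and the doubled edges are constant. Use the same $K$ for both squares. Choose fundamental chains over $e$, and extend them to each square by Lemma \ref{lem:chains}. By Lemma \ref{lem:orient}, the two copies of the complex of $e$ then coincide up to a shift. The first square shows that $\phi_e$ is surjective on homology, and the second shows that it is injective.
\end{proof}

\section{Computing the complex of a small Morse function}\label{sec:morse}

\subsection{A local system that absorbs the signs}

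Let $f$ be a small Morse function as in Appendix \ref{app:morse}, and let $\mathcal D_f$ be its Floer datum. By Proposition \ref{fact:floer}, the flow category of $\mathcal D_f$ consists of the critical points and broken gradient lines of $f$, with $h=f$.

Both boundary paths of a broken line $\ell$ are $\ell$ itself. The group $\p_\ell\otimes\p_\ell$ has the canonical generator $\sigma\otimes\sigma$. Lemma \ref{lem:orient} therefore gives orientations $o_\ell$ of the morphism spaces, with
\begin{equation}\label{eq:coherent}
o_\ell\cdot o_{\ell'}=o_{\ell\ell'} .
\end{equation}
This is all we shall need to know about them.

Let $W_x$ be the compactified unstable disc of $x$, and let $q_x:W_x\to L$ be its characteristic map (Proposition \ref{fact:cells}). Adjoin to the flow category a lowest object $*$, with $\M_{x*}=W_x$. Since $L$ is connected, any two critical points are joined by a chain of gradient lines. Hence $|x|-\ind x$ is constant modulo $2$, and $|*|$ can be chosen so that we again have a flow category.

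\begin{lemma}\label{lem:xi}
There are a local system $\xi$ of infinite cyclic groups on $L$, and isomorphisms $t_x$ from the orientation sheaf of $W_x$ to $q_x^*\xi$, such that on every face $\M_{xy}\times W_y$ of $W_x$
\begin{equation}\label{eq:xi}
t_x(o_\ell\cdot o)=t_y(o).
\end{equation}
\end{lemma}
\begin{proof}
We construct $\xi$ one skeleton at a time. Suppose that $\xi$ and the $t_y$ are defined on the cells of dimension less than $\ind x$. Formula \eqref{eq:xi} defines $t_x$ on each face of $W_x$. Two faces meet along a product $\M_{xz}\times\M_{zy}\times W_y$. There, Lemma \ref{lem:assoc} and \eqref{eq:coherent} give $o_\ell\cdot(o_{\ell'}\cdot o)=o_{\ell\ell'}\cdot o$, and both definitions send this element to $t_y(o)$.

So $t_x$ is defined on all of $\partial W_x$. Extend $\xi$ over the cell by attaching the orientation sheaf of $W_x$ along this isomorphism. This also extends $t_x$ over $W_x$.
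\end{proof}

Deciding whether $\xi$ is trivial would amount to comparing the Floer and Morse signs. We simply let $\chi:\pi_1(L)\to\{\pm1\}$ be its holonomy.

\subsection{Comparison with the diagonal}

\begin{proposition}\label{prop:diagonal}
For any fundamental chains, $X(\mathcal D_f)$ is quasi-isomorphic to a shift of $A_\chi$.
\end{proposition}
\begin{proof}
Let $E$ be the space of pairs of Moore paths $(\alpha,\beta)$, where $\alpha$ runs from $b$ to an arbitrary point and $\beta$ runs from that point back to $b$. Taking the intermediate point defines a fibration $\pi:E\to L$ with fibres $F_{pp}$. Twist $E$ by $\p_{\alpha\beta}\otimes\pi^*\xi$.

Concatenation $E\to\Omega$ is a $G$-equivariant homotopy equivalence. Transport along $\alpha$ trivializes $\pi^*\xi$, and prefixing a loop $g$ changes this trivialization by $\chi(g)$. We obtain a quasi-isomorphism of bimodules $C(E)\to A_\chi$.

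Extend the module to the new object by setting $F_*=E$. A point $w\in W_x$ is a broken gradient path $\gamma_w$ from $x$ to $q_x(w)$, which we parametrize by the drop in $f$. Let it act on points and on coefficients by
\[
(\alpha,\beta)\cdot w=(\alpha\gamma_w,\ \gamma_w^{-1}\beta),\qquad
(\sigma\otimes\sigma')\cdot o=(\sigma\,\kappa_{\gamma_w}\sigma')\otimes t_x(o).
\]
This action is associative. Indeed, $\gamma_{(\ell,w)}=\ell\gamma_w$; we have $\kappa_{\ell\gamma_w}=\eta\,\kappa_{\gamma_w}\eta^{-1}$ for either generator $\eta$ of $\p_\ell$; and \eqref{eq:xi} holds. Extend the fundamental chains by Lemma \ref{lem:chains}. Then \eqref{eq:cone} gives a bimodule map $\phi$ from $X(\mathcal D_f)$ to a shift of $C(E)$.

Filter the source by Morse index and the target by the subspaces $E^j=\pi^{-1}(L^j)$, where $L^j$ is the $j$-skeleton. On the $j$-th graded piece, $\phi$ is up to sign the map
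\[
\bigoplus_{\ind x=j}C(F_{xx})\longrightarrow C(E^j,E^{j-1}),\qquad c\longmapsto c\,m_{x*} .
\]
On homology this is the composite
\[
\bigoplus_x H(F_{xx})\longrightarrow\bigoplus_x H\bigl(F_{xx}\times(W_x,\partial W_x)\bigr)\longrightarrow\bigoplus_x H\bigl(q_x^*E,\ q_x^*E|_{\partial W_x}\bigr)\longrightarrow H(E^j,E^{j-1}).
\]
The first arrow is the product with the fundamental class of a disc, so it is an isomorphism. The second is an isomorphism because $F_{xx}\times W_x\to q_x^*E$ is a map of fibrations and a homotopy equivalence on each fibre. The third is an isomorphism by excision. The filtrations are finite, so $\phi$ is a quasi-isomorphism.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

\begin{proof}
The algebra $A$ involves only the component of $L$ containing $b$, so we may assume that $L$ is connected. Let $H$ generate an isotopy from $L$ to $L'$. Its chords are nondegenerate and correspond to the points of $L\cap L'$. Complete $H$ to a regular Floer datum $\mathcal D$. By Propositions \ref{prop:invariance} and \ref{prop:diagonal}, $X(\mathcal D)$ is quasi-isomorphic to a shift of $A_\chi$. By \eqref{eq:count} and Lemma \ref{lem:sign},
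\[
\#(L\cap L')\geq\size(A_\chi)=s(L).\qedhere
\]
\end{proof}

\section{Augmentations}\label{sec:aug}

\subsection{Coefficients in a field}\label{sec:field}

Let $\epsilon:H_0(A)\to k$ be as in Proposition \ref{prop:aug}. For each $p\in L$ choose a path from $b$ to $p$ and a generator $\sigma_p$ over it. For a generator $\sigma$ over a path from $p$ to $q$, put $\epsilon(\sigma)=\epsilon(\sigma_p\sigma\sigma_q^{-1})$. By the last paragraph of Section \ref{sec:algebra}, this function is locally constant and multiplicative, and
\[
\epsilon(\sigma)\,\epsilon(\sigma^{-1})=1 .
\]
The left side is the holonomy of the local system $k_\epsilon$ of \cite{R}, which is therefore constant.

The construction of Section \ref{sec:flow} works equally well with $G$ trivial and with modules twisted by rank one local systems over $k$. For oriented $L$, let $F_{(v,x)}$ be a point with coefficients $\xi_{x(0)}\otimes k$. Let a generator $\sigma_0\otimes\sigma_1$ of $\p_{\partial_0u}\otimes\p_{\partial_1u}$ act by $\epsilon(\sigma_0)\epsilon(\sigma_1^{-1})$ times transport along $\partial_0u$. Call the resulting complex $Y(\mathcal D)$. By the height filtration, $\dim H(Y(\mathcal D))$ is at most the number of chords.

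The proof of Proposition \ref{prop:invariance} applies unchanged. For $\mathcal D_f$, each $o_\ell$ acts by transport alone. In the proof of Proposition \ref{prop:diagonal}, replace $E$ by $L$ with coefficients $\xi\otimes\xi\otimes k=k$. Let $w\in W_x$ act by $q_x$ on points, and by transport along $\gamma_w$ tensored with $t_x$ on coefficients. The same filtration argument gives $H(Y(\mathcal D_f))\cong H_*(L;k)$.

\subsection{Proof of Proposition \ref{prop:aug}}\label{sec:unoriented}

\begin{proof}
We have just treated orientable $L$. In characteristic $2$ the same argument applies to every $L$, since signs and parities can be ignored; this is Floer's bound. Assume then that $L$ is not orientable and that $\operatorname{char}k\neq2$. Let $\tilde L$ be the orientation cover.

Replace chords by chords with an orientation of $TL$ at each endpoint. Use as morphisms the solutions that carry these orientations to one another along the boundary. Proposition \ref{fact:det} still applies, and a Floer datum with $N$ chords now has $4N$ objects.

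The flow category of $\mathcal D_f$ consists of two copies of the Morse flow category of $\tilde L$, according to whether the two orientations agree or are opposite. Identify both copies with it by means of the orientation at $x(0)$. We claim that their systems of orientations $o_\ell$ differ by signs of the form $\rho_x\rho_y$, where $\ell\in\M_{xy}$.

Given a linear problem $D$ as in Appendix \ref{app:det}, reverse the orientation of its upper boundary condition. This changes the isomorphism of Proposition \ref{fact:det} by a sign $\rho(D)$, which is invariant under deformation and multiplicative under gluing. Problems with the same ends and index can be deformed into one another, because the oriented Lagrangian Grassmannian has infinite cyclic fundamental group, detected by the index. Fix an object $x_0$ of the first copy. For each object $x$ of that copy, choose a problem $D_x$ from $x$ to $x_0$ of index $\ind x-\ind x_0$; this index has the required parity. If $D_\ell$ is the problem of a gradient line from $x$ to $y$, then $D_\ell\#D_y$ has the same ends and index as $D_x$. So $\rho(D_\ell)=\rho(D_x)\rho(D_y)$, which proves the claim.

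Replacing $t_x$ by $\rho_xt_x$, we see that one local system $\xi$ on $\tilde L$ satisfies Lemma \ref{lem:xi} for both copies. Use it to define $Y$. Each copy contributes $H_*(\tilde L;k)$, so
\[
4\,\#(L\cap L')\geq2\dim H_*(\tilde L;k).
\]
Since $\operatorname{char}k\neq2$, the homology of $\tilde L$ is the sum of $H_*(L;k)$ and the homology of $L$ twisted by its orientation sheaf. These have equal dimension by Poincar\'e duality.
\end{proof}

\section{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Floer moduli spaces}\label{app:floer}

Let $\omega=d\theta$ and $\theta|_L=d\psi$. A Floer datum is a time-dependent pair $(H_t,J_t)$, where $H_t$ vanishes near $\partial M$, and $J_t$ is $\omega$-compatible and of contact type near $\partial M$. We use the conventions
\[
\omega(X_H,\cdot)=-dH,\qquad\A_H(y)=\int_0^1H_t(y(t))\,dt-\int y^*\theta+\psi(y(1))-\psi(y(0)).
\]
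A family is \emph{regular} if the linearization of \eqref{eq:floer} is surjective at every solution.

Over a vertex, the solutions of \eqref{eq:floer} are Floer strips. Over an edge, they are continuation solutions. Over the open square, they solve a family of continuation equations with parameter $s_1-s_2$; when $|s_1-s_2|$ is large, the equation is the concatenation of the equations of two edges. These are the spaces in the usual proof that continuation maps compose, and the following is the standard transversality, compactness and gluing theory for them.

\begin{proposition}\label{fact:moduli}
A Hamiltonian with nondegenerate chords is part of a regular Floer datum. Regular data on the boundary of an interval or square extend to a regular family. For a regular family:
\begin{enumerate}
\item the spaces of broken solutions modulo translation satisfy Definition \ref{def:flow};
\item the boundary paths, parametrized by $h$, depend continuously on the broken solution;
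\item the orientation sheaf of the space of parametrized solutions is that of the determinant line of the linearized equation, and gluing of solutions acts on it by the linear gluing isomorphism.
\end{enumerate}
\end{proposition}

See \cite[Sections 8, 9 and 12]{Seidel} for the general theory, and \cite[Section 2 and Appendix]{BC} for corners and boundary paths. The corner structures on the continuation and parametrized spaces for exact Lagrangians are treated in \cite{Large} and \cite[Section 8]{PS}.

\subsection{Determinant lines}\label{app:det}

Fix finitely many nondegenerate chords, possibly of different Hamiltonians, with an orientation and a Pin structure on $TL$ at each endpoint. A \emph{linear problem} from $x$ to $y$ is a real Cauchy--Riemann operator $D$ on the strip, with oriented Lagrangian boundary conditions, that is asymptotic to the data of $x$ and $y$. Each boundary condition has a group $\p_i(D)$, generated by its two Pin structures relative to the ends.

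\begin{proposition}\label{fact:det}
There are parities $|x|$ such that the indices of linear problems from $x$ to $y$ are the integers congruent to $|x|-|y|$. There are isomorphisms from the orientation group of $\det D$ to $\p_0(D)\otimes\p_1(D)$ that are natural and continuous in $D$, and compatible with gluing.
\end{proposition}

This is the usual orientation theorem: spin structures on the boundary conditions orient the determinant line coherently, and changing either structure reverses the orientation. See \cite[Section 11]{Seidel}, \cite[Chapter 8]{FOOO} and \cite[Section 4]{WW}. We use only the existence of these isomorphisms, and no particular convention for them.

\subsection{Morse theory}\label{app:morse}

Choose a Morse function $f$ on $L$ and a Morse--Smale metric that is Euclidean in Morse charts around the critical points. Gradient lines are those of $-\nabla f$.

\begin{proposition}[{\cite{Floer89}; see also \cite[Section 3]{BC}}]\label{fact:floer}
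After multiplying $f$ by a small positive constant, there is a regular Floer datum $\mathcal D_f$ with $H|_L=f$ and the following properties. Its chords are the constant paths at the critical points. Its strips are exactly the maps $u(s,t)=\gamma(s)$, where $\gamma$ is a gradient line. The resulting spaces of broken strips and of broken gradient lines are homeomorphic.
\end{proposition}

Floer proves this in $T^*L$. It holds in $M$ because strips of small energy remain in a Weinstein neighbourhood of $L$.

\begin{proposition}[{\cite[Lemma 2.15]{BC}, \cite{Qin}}]\label{fact:cells}
Let $W_x$ be the space of broken gradient paths that start at the critical point $x$ and stop at an arbitrary point of $L$. It is a manifold with corners, homeomorphic to a closed disc of dimension $\ind x$. It is stratified by breaking, with faces $\M_{xy}\times W_y$. The endpoint maps $q_x:W_x\to L$ are the characteristic maps of a CW decomposition of $L$.
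\end{proposition}

\end{document}
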